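\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}

\title{Improving the Spectral Moore Bound for Bipartite Semiregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lato gave an upper bound $M$, depending on an integer $d$ and a real parameter $c$, for the number $b(k,\ell,\theta)$ of vertices of valency $k$ in a $(k,\ell)$-semiregular bipartite graph with second eigenvalue at most $\theta$. We improve it by an explicit factor whenever $c$ is not an integer, and show that for small integers $c$ it is either attained or missed by an explicit factor. For fixed valencies, we prove that $M-b(k,\ell,\theta)$ tends to infinity as $\theta$ approaches $\sqrt{k-1}+\sqrt{\ell-1}$. The difference is at least $M^{1/14}$ outside an exponentially small set of values of $c$, and at least $\exp(d^{1/5})$ without exception.
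\end{abstract}

\section{Introduction}

We write $\lambda_2(G)$ for the second-largest adjacency eigenvalue of a graph $G$. Let $b(k,\ell,\theta)$ be the largest possible size of the side of valency $k$ in a $(k,\ell)$-semiregular bipartite graph with $\lambda_2(G)\le\theta$. By Feng and Li's extension~\cite{fengLi} of the Alon--Boppana theorem, this number is finite for $\theta<\sqrt{k-1}+\sqrt{\ell-1}$.

The known general bounds come from the linear programming method of Nozaki~\cite{nozaki}. Cioab\u{a}, Koolen, Nozaki, and Vermette~\cite{cknv} applied it to regular graphs, Cioab\u{a}, Koolen, and Nozaki~\cite{ckn} to regular bipartite graphs, and Cioab\u{a}, Koolen, Mimura, Nozaki, and Okuda~\cite{ckmno} to hypergraphs. Lato~\cite{lato} treated semiregular bipartite graphs. She expressed $\theta$ as the second eigenvalue of a tridiagonal matrix $B(k,\ell,d+1,c)$ and proved that
\begin{equation}\label{M}
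b(k,\ell,\theta)\le M:=\nu_0+\nu_1+\cdots+\nu_{m-1}+\frac{\nu_m}{c},
\qquad m=\left\lfloor\frac{d-1}{2}\right\rfloor .
\end{equation}
Here $\nu_i=\ell(k-1)^i(\ell-1)^i$ if $d$ is even. If $d$ is odd, then $\nu_0=1$ and $\nu_i=k(k-1)^{i-1}(\ell-1)^i$ for $i\ge1$. For fixed valencies, $M$ grows exponentially with $d$, and $d\to\infty$ as $\theta\to\sqrt{k-1}+\sqrt{\ell-1}$.

Equality in~\eqref{M} requires a distance-biregular graph with prescribed parameters. Results of Feit and Higman~\cite{feitHigman}, Damerell and Georgiacodis~\cite{dg}, Fuglister~\cite{fuglister}, and Cioab\u{a}, Koolen, and Nozaki~\cite{ckn} exclude many of these graphs when $d$ is large, but such results only show that $b(k,\ell,\theta)<M$. More recently, Cioab\u{a}, Gupta, Nozaki, and Xiang~\cite{cgnx} settled several small cases of the problem for regular graphs, and Gupta~\cite{gupta} obtained sharp results for regular graphs when the second eigenvalue is fixed and the valency grows. For the classical Moore bound, Garbe~\cite{garbe} showed that the defect grows with the valency at diameters three and five. We know of no earlier result showing that $M-b(k,\ell,\theta)$ tends to infinity for fixed valencies.

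In this paper we improve~\eqref{M} in two ways. We take $k\ge\ell\ge2$ and $k\ge3$, and explain in Section~\ref{comparison} why the ordering of the valencies costs nothing. The first improvement holds for every $d$. If $a=\lfloor c\rfloor$, then Theorem~\ref{integral} says that $b=b(k,\ell,\theta)$ satisfies
\[
(M-b)\left(\frac{k\ell c^2}{k\ell-\theta^2}\cdot\frac Mb-a(a+1)\right)\ge(c-a)(a+1-c)\frac{\nu_m}{c}.
\]
This is stronger than~\eqref{M} whenever $c$ is not an integer. For fixed $c$ and large valencies, it shows that either $b=M$ or $b\le\big(\tfrac{c}{a+1}+o(1)\big)M$.

The second improvement is our main result. For fixed $k$ and $\ell$ and all large $d$, Theorems~\ref{power} and~\ref{uniform} give
\begin{alignat*}{2}
b(k,\ell,\theta)&< M-M^{1/14}&\qquad&\text{unless }0<\lceil c\rceil-c<M^{-12/13},\\
b(k,\ell,\theta)&< M-\exp(d^{1/5})&&\text{for every }c.
\end{alignat*}
The first line includes all integers $c$, which are the only parameters for which~\eqref{M} could be attained. We do not prove a power saving in the exceptional intervals, and we do not decide whether $b(k,\ell,\theta)=o(M)$.

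Several ingredients are borrowed. Our starting polynomial is the one used in~\cite{cknv,ckn,lato}, and we exploit integrality in the manner of Johnson's bound for codes~\cite{johnson}. The vectors $R_v$ of Section~\ref{girth} are analogues of the rows of the defect matrix in the degree--diameter problem; see~\cite{fj,garbe}. Our final contradiction compares the multiplicities of conjugate eigenvalues, as Bannai and Ito~\cite{bannaiIto} and Damerell~\cite{damerell} did for Moore graphs. The new step, in Sections~\ref{trees} and~\ref{upper}, shows that a graph which merely comes close to the bound must still have exact eigenvectors to which this comparison applies.

\section{Preliminaries}

Let $G=(B,C)$ be a $(k,\ell)$-semiregular bipartite graph. We call the vertices in $B$, of valency $k$, \textit{points}, and those in $C$ \textit{lines}. Two points at distance two are \textit{collinear}. Throughout,
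\[
n=|B|,\qquad p=k-1,\qquad q=\ell-1,\qquad \rho=\sqrt{pq},\qquad X=NN^T,
\]
where $N$ is the biadjacency matrix from $B$ to $C$. Vectors are indexed by points, $e_x$ is the indicator vector of the point $x$, and $\one$ is the all-ones vector. We have $X\one=k\ell\one$, and $\lambda_2(G)\le\theta$ means that the eigenvalues of $X$ on $\one^\perp$ lie in $[0,\theta^2]$. Every \textit{walk} in this paper is nonbacktracking.

Unless we say otherwise, asymptotic notation refers to $m\to\infty$, with constants depending only on $k$ and $\ell$. We write $f\lesssim f'$, or $f=O^*(f')$, if $|f|\le m^{O(1)}f'$. For vectors and matrices, these estimates apply to each entry.

Let $\hgt$ be the absolute logarithmic height. Only Theorem~\ref{uniform} relies on the following result, which is the case of two logarithms in~\cite[Theorem 9.4]{bms}.

\begin{thm}[Matveev~\cite{matveev}]\label{matveev}
Let $\zeta_1,\zeta_2$ be nonzero elements of a number field of degree $r$ in $\mathbb C$, and let $A_i\ge\max\{r\hgt(\zeta_i),|\log\zeta_i|,1\}$. If $j$ is a positive integer and $\Lambda=\zeta_1^j\zeta_2-1$ is nonzero, then
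\[
\log|\Lambda|\ge-\kappa\, r^2(1+\log r)(1+\log j)A_1A_2
\]
for an absolute constant $\kappa$.
\end{thm}

\section{Orthogonal polynomials}

Define $J_{-1}=0$, $J_0=1$, and
\[
J_{i+1}(z)=(z-p-q)J_i(z)-pq\,J_{i-1}(z).
\]
With $Q_{-1}=0$, put $Q_i=J_i+qJ_{i-1}$, $P_i=Q_i-Q_{i-1}$, and $I_i=J_i-J_{i-1}$ for $i\ge0$. These are the polynomials of~\cite{lato}, where it is shown that the entries of $P_i(X)$ and $I_i(X)N$ count walks of lengths $2i$ and $2i+1$. The recurrence gives
\begin{equation}\label{zJ}
zJ_i(z)=Q_{i+1}(z)+pQ_i(z).
\end{equation}
We say that $z$ is in the \textit{bulk}, with \textit{angle} $\alpha$, if $z=p+q+2\rho\cos\alpha$ and $0<\alpha<\pi$. In that case
\begin{equation}\label{sine}
J_i(z)=\rho^i\,\frac{\sin(i+1)\alpha}{\sin\alpha}.
\end{equation}

To handle both parities together, write $d=2m+1+\eps$, with $m\ge1$ and $\eps\in\{0,1\}$, and use the following notation.
\[
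\begin{array}{c|ccccc}
 & D & \iota_v\ (v\in D) & F_i & H_i & \text{range of }c\\ \hline
\eps=0 & B & e_v & P_i & Q_i & 1\le c\le k\\
\eps=1 & C & Ne_v & I_i & J_i & 1\le c\le \ell
\end{array}
\]
Thus $H_i=F_0+\cdots+F_i$. The vector $F_i(X)\iota_v$ counts the walks of length $2i+\eps$ from $v$ to each point, and its entries sum to $\nu_i$. Let
\[
g=F_m+cH_{m-1}=H_m+(c-1)H_{m-1},
\]
let $\tau=\theta^2$ be the largest zero of $g$, and put $\omega=k\ell-\tau$. This $\theta$ is the second eigenvalue of Lato's matrix $B(k,\ell,d+1,c)$.

By~\eqref{zJ} and the definition of $Q_i$, the value of $\theta$ at $(d,1)$ equals its value at $d+1$ with $c$ maximal. Together with the next lemma, this shows that every $\theta$ in $(0,\sqrt p+\sqrt q)$ occurs.

\begin{lem}\label{zeros}
The zeros of $g$ are real and of size $O(1)$, and all but at most two lie in the bulk. We have $\omega>(\rho-1)^2$ and $H_i(\tau)>0$ for $0\le i<m$. The zero $\tau$ is a nonincreasing function of $c$ with Lipschitz constant $1$. For large $m$, moreover:
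\begin{enumerate}[label=(\alph*)]
\item the angle of $\tau$ lies between $\pi/(m+1)$ and $\pi/(m-1)$, and the other zeros are at distance $\Omega(m^{-2})$ from $\tau$;
\item $\rho^i\lesssim H_i(\tau)\lesssim\rho^i$ for $0\le i<m$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\rho$ times the adjacency matrix of a path on $m$ vertices, which has eigenvalues $2\rho\cos(i\pi/(m+1))$. Subtract $(1-\eps)q$ from the first diagonal entry and $c-1$ from the last. As functions of $z-p-q$, the polynomial $g$ is the characteristic polynomial of the resulting matrix, and $H_0,\ldots,H_{m-1}$ are those of its proper leading principal submatrices. Everything except (b) now follows from Weyl's inequalities and interlacing. For the upper bound on the angle, delete the first and last rows and columns.

The upper bound in (b) follows from~\eqref{sine}. The numbers $x_i=\rho^{-i}H_i(\tau)$ are positive, $x_0=1$, and $x_{i-1}+x_{i+1}\le2x_i$. By concavity, $x_i\ge1/m$ for $i\le m-2$. Finally, $g(\tau)=0$ gives $\rho x_{m-2}=(\tau-p-q+c-1)x_{m-1}$, so $x_{m-1}=\Omega(1/m)$.
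\end{proof}

For any zero $\tau'$ of $g$, the Christoffel--Darboux formula for the family $(H_i)$ gives
\begin{equation}\label{cd}
\frac{g(z)}{z-\tau'}=\sum_{j=0}^{m-1}s_jF_j(z),\qquad
s_j=\lambda\sum_{i=j}^{m-1}\rho^{-2i}H_i(\tau'),\qquad
\lambda=\frac{\rho^{2m-2}}{H_{m-1}(\tau')}.
\end{equation}
Unless stated otherwise, $s_j$ and $\lambda$ refer to $\tau'=\tau$, and $s_j=0$ for $j\ge m$. By Lemma~\ref{zeros}, we have $s_j>0$ for $j<m$, and
\begin{equation}\label{sizes}
\rho^{m-j}\lesssim s_j\lesssim\rho^{m-j}\quad(j<m),\qquad \rho^m\lesssim\lambda,\qquad M=\Theta(\rho^{2m}).
\end{equation}

\section{Linear programming bound and integrality}

From now on, $\lambda_2(G)\le\theta$. The matrix
\[
Z=\tau I-X+\frac\omega n\one\one^T
\]
then has all its eigenvalues in $[0,\tau]$. For $v\in D$, define
\[
\gamma_v=g(X)\iota_v,\qquad \phi_v=\sum_{j<m}s_jF_j(X)\iota_v .
\]
These vectors are nonnegative, and $(X-\tau)\phi_v=\gamma_v$. Their entries sum to $cM$ and $cM/\omega$, respectively. Note that $\phi_v(w)>0$ precisely when some walk of length at most $d-3$ joins $v$ to $w$. In that case $\gamma_v(w)=c$ or $\gamma_v(w)\ge c+1$. Otherwise $\gamma_v(w)$ is an integer.

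The following identity is the linear programming bound with its error terms retained.

\begin{lem}\label{identity}
For every $v\in D$,
\[
\ip{\phi_v}{Z\phi_v}+\sum_{w\in B}\phi_v(w)\big(\gamma_v(w)-c\big)=\frac{c^2M}{\omega n}(M-n),
\]
and each term on the left is nonnegative. Consequently $n\le M$ and
\begin{equation}\label{variance}
\Big\lVert\gamma_v-\frac{cM}n\one\Big\rVert_2^2\le\frac{\tau c^2M}{\omega n}(M-n).
\end{equation}
\end{lem}

\begin{proof}
We have $Z\phi_v=\frac{cM}n\one-\gamma_v$, and taking the inner product with $\phi_v$ gives the identity. The signs were noted above. For~\eqref{variance}, use $\norm{Z\phi_v}_2^2\le\tau\ip{\phi_v}{Z\phi_v}$.
\end{proof}

\begin{thm}\label{integral}
Let $a=\lfloor c\rfloor$ and $\sigma=(c-a)(a+1-c)$. Then
\[
(M-n)\left(\frac{k\ell c^2M}{\omega n}-a(a+1)\right)\ge\frac{\sigma\nu_m}{c}.
\]
\end{thm}

\begin{proof}
The product $(\gamma_v(w)-a)(\gamma_v(w)-a-1)$ is nonnegative if $\phi_v(w)=0$. It is at least $-\sigma$ at the remaining points, of which there are at most $M-\nu_m/c$. Hence its sum over all points is at least $\sigma\nu_m/c-\sigma M$.

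The mean of $\gamma_v$ is $cM/n$, and $(2a+1)c=c^2+a(a+1)+\sigma$. So the same sum equals
\[
\Big\lVert\gamma_v-\frac{cM}n\one\Big\rVert_2^2+(M-n)\left(\frac{c^2M}n-a(a+1)\right)-\sigma M.
\]
Now apply~\eqref{variance} and $\tau+\omega=k\ell$.
\end{proof}

\begin{cor}\label{factor}
Write $b=b(k,\ell,\theta)$.
\begin{enumerate}[label=(\alph*)]
\item We have $\displaystyle b\le M\Big/\Big(1+\frac{\sigma\omega\nu_m}{k\ell c^3M}\Big)$.
\item If $c$ is an integer, then either $b=M$ or $\displaystyle b\le\frac c{c+1}\cdot\frac{k\ell}{k\ell-\theta^2}\,M$.
\item If $c$ is fixed and $\ell\to\infty$, then either $b=M$ or $b\le\big(\frac c{a+1}+o(1)\big)M$, uniformly in $d$ and in $k\ge\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) are immediate. In (c), both $k\ell/\omega$ and $\nu_m/(cM)$ tend to $1$ uniformly, so (b) settles the case of integer $c$. Otherwise, put $x=M/b$. The limiting inequality is $(x-1)(c^2x-a(a+1))\ge\sigma x$, that is, $(cx-a)(cx-a-1)\ge0$. Since $cx\ge c>a$, it forces $cx\ge a+1$.
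\end{proof}

\section{Girth of graphs near the bound}\label{girth}

From here through Proposition~\ref{galois}, we assume that $m$ is large and that
\begin{equation}\label{near}
n\ge M-\Delta,\qquad\text{where }1\le\Delta\le M^{3/40}.
\end{equation}
The exponent is chosen so that $\Delta^{13/2}M^{-1/2}\le M^{-1/80}$, which beats any power of $m$.

Let $c_0$ be the integer nearest to $c$, and let $\delta=|c-c_0|$. Let $g_0=F_m+c_0H_{m-1}$, with largest zero $\tau_0$. For $v\in D$, put
\[
R_v=g_0(X)\iota_v-c_0\one,\qquad \xi_v=(c-c_0)H_{m-1}(X)\iota_v .
\]
Then $\gamma_v=c_0\one+R_v+\xi_v$, and $R_v$ has integer entries. Let $S_v$ be the support of $R_v$.

\begin{lem}\label{sparse}
The following hold for every $v\in D$.
\begin{enumerate}[label=(\alph*)]
\item $\delta=O(\Delta/M)$.
\item $\norm{R_v}_2^2=O(\Delta)$, and so $|S_v|=O(\Delta)$. Each point is the end of $O(\sqrt\Delta)$ walks of length at most $d-1$ from $v$.
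\item If $w$ is a point and $\dist(v,w)=2j+\eps$, then $\phi_v(w)=s_j+O(\Delta)$.
\item There is a positive integer $t$, independent of $v$, with $\rho^t\lesssim\Delta$, such that every point of $S_v$ is at distance more than $2(m-t)+\eps$ from $v$, and the girth of $G$ exceeds $4m-2t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Theorem~\ref{integral}, since $\delta\le2\sigma$. By~\eqref{variance}, the vector $\gamma_v$ is within $O(\sqrt\Delta)$ of $\frac{cM}n\one$ in the Euclidean norm. Also $|cM/n-c_0|=O(\Delta/M)$, and $\norm{\xi_v}_2\le\delta\norm{\gamma_v}_2=O(\Delta/\sqrt M)$. This bounds $R_v$. The number of walks in question is at most $\gamma_v(w)$, so (b) follows.

Let $\dist(v,w)=2j+\eps$. If $j<m$ and there are two walks of length at most $d-1$ from $v$ to $w$, then $\gamma_v(w)-c\ge1$, and Lemma~\ref{identity} gives
\begin{equation}\label{twoWalks}
s_j\le\phi_v(w)=O(\Delta).
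\end{equation}
In every other case $\phi_v(w)=s_j$. This proves (c).

By~\eqref{sizes}, we can choose $t$ with $\rho^t\lesssim\Delta$ so that~\eqref{twoWalks} is impossible for $j\le m-t$. For such $j$ there is exactly one walk, and $R_v(w)=0$. Finally, a cycle of length at most $4m-2t$ could be split, at some $v\in D$ and some point $w$, into walks of lengths at most $2(m-t)+\eps$ and at most $d-1$. We have just excluded this.
\end{proof}

Put $h=m-\lceil t/2\rceil-2$. The girth exceeds $4h+8$, so every ball of radius $2h+3$ in $G$ is a tree, and
\begin{equation}\label{h}
\rho^{-h}\lesssim\Delta^{1/2}M^{-1/2}.
\end{equation}

\section{Biregular trees}\label{trees}

Our next aim is to divide $R_v$ by $X-z$, leaving a remainder that the vectors $\phi_w$ can detect.

Let $x$ be a point of the $(k,\ell)$-biregular tree and $L$ a line through $x$. The \textit{branch} $(x,L)$ consists of the points $w\ne x$ whose geodesic from $x$ starts with $L$. The \textit{depth} of $w$ is $\dist(x,w)/2$. We say that $w$ is \textit{beyond} $y$ if $y\neq w$ and $y$ lies on this geodesic. The $p$ lines through $w$ that are not on the geodesic are \textit{outward}.

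\begin{lem}\label{peel}
Let $U$ be a set of at most $u$ points in the branch $(x,L)$, where $u\ge1$, and let $T\ge3+\log_\rho u$. There is a vector $Y(z)$ with entries in $\mathbb Z[z]$, supported in the branch at depth at most $T$, such that:
\begin{enumerate}[label=(\alph*)]
\item $(X-z)Y(z)-e_x$ is supported on points of the branch outside $U$;
\item $\norm{Y(z)}_1=O(u^2)$ for $z$ in the bulk;
\item the entries have degree at most $T$, and the absolute values of all their coefficients sum to $e^{O(T)}$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct $Y=Y_{x,L}$ by induction on $u=|U|$, allowing $u=0$. Among the $q$ points of $L$ other than $x$, choose $x'$ with the fewest points of $U$ beyond it. Then
\[
(X-z)e_{x'}=e_x+\sum_w\beta_we_w .
\]
Here $w$ runs over $x'$, with $\beta_{x'}=k-z$, and over the points other than $x$ that are collinear with $x'$, with $\beta_w=1$. For each such $w$, choose an outward line $L_w$ whose branch contains the fewest points of $U$, say $u_w$. Put
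\[
Y_{x,L}=e_{x'}-\sum_{w\in U}\beta_wY_{w,L_w}.
\]
Then (a) holds by induction.

Our choices give $u_w\le u/p$ for all $w$, and $u_w\le u/(pq)$ if $w=x'$ or $w$ is beyond $x'$. They also give $\sum_{w\ne x'}u_w\le u/p$. Thus a recursive step either increases the depth by one and divides $u$ by at least $p\ge\rho$, or increases it by two and divides $u$ by at least $\rho^2$. When $u=0$, the vector $Y$ is supported at depth one. This proves the bound on the depth. There are at most $T$ levels of recursion, each with boundedly many terms, which proves (c).

For (b), we show that $\norm Y_1\le1+Au^2$ for a suitable constant $A$. This is clear for $u=0$. For $u\ge1$, induction gives
\[
\norm Y_1\le1+|k-z|+kq+Au^2\left(\frac{|k-z|}{p^2q^2}+\frac1{p^2}\right).
\]
In the bulk, $|k-z|\le q-1+2\rho\le2q^2\sqrt p$. The factor in parentheses is therefore at most $(2\sqrt p+1)/p^2$. This is less than $1$ for $p\ge2$, so any large enough $A$ works.
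\end{proof}

We return to $G$, where we use the same terminology for branches truncated at depth $h$. Let $u=1+h\max_v|S_v|$ and $T=\lceil3+\log_\rho u\rceil$. Then $u\lesssim\Delta$ and $\rho^T\lesssim\Delta$. By~\eqref{near}, we have $t,T\le0.16m$ and $h\ge0.9m$.

Fix $v\in D$. Let $W_v$ be the set of points $x$ such that every branch at $x$ meets $S_v$ at depth at most $T$. For each point $x$, choose a branch $(x,L_x)$. If $x\notin W_v$, choose one that does not meet $S_v$ at depth at most $T$. Let $U_x$ consist of the points of this branch that lie on a geodesic from $x$ to a point of $S_v$ in the branch, including the endpoint. Since $|U_x|\le u$, Lemma~\ref{peel} supplies a vector $Y_x(z)$. Define vectors $\psi_v(z)$ and $r_v(z)$, with entries in $\mathbb Z[z]$, by
\[
\psi_v(z)_x=\ip{Y_x(z)}{R_v},\qquad R_v=(X-z)\psi_v(z)+r_v(z).
\]

\begin{lem}\label{support}
The vector $\psi_v(z)$ vanishes outside $W_v$. Both $\psi_v(z)$ and $r_v(z)$ are supported on $O^*(\Delta^2)$ points, all within distance $2T+2$ of $S_v$. For $z$ in the bulk, their entries are $O^*(\Delta^{5/2})$.
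\end{lem}

\begin{proof}
The first claim follows from the choice of $L_x$. Each point of $W_v$ lies on a path of length at most $4T$ between two points of $S_v$. By the girth bound, such a path is determined by its ends, so $|W_v|\lesssim\Delta^2$. For the last claim, combine Lemma~\ref{peel}(b) with $\norm{R_v}_\infty=O(\sqrt\Delta)$.
\end{proof}

The next estimate has no additive error term. This is what will allow us to conclude that the remainder is exactly zero.

\begin{prop}\label{detect}
For every $v\in D$,
\[
\norm{r_v(\tau)}_\infty\lesssim\Delta^2M^{-1/2}\max_{w\in D}|\ip{\phi_w}{r_v(\tau)}|.
\]
\end{prop}

\begin{proof}
Write $r=r_v(\tau)$ and $\psi=\psi_v(\tau)$, let $\mu$ be the maximum on the right, and put
\[
\eta=M^{-1/2}\big(\mu+\Delta^{9/2}\norm r_\infty\big).
\]
We will use $\norm r_1\lesssim\Delta^2\norm r_\infty$ throughout.

Let $K_{x,L}$ be the vector supported on the branch $(x,L)$ whose value at depth $j\le h$ is
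\[
\kappa_j=\frac{J_{j-1}(\tau)}{q\rho^{2j-2}}=O^*(\rho^{-j}).
\]
We have $\kappa_0=0$, $q\kappa_1=1$, and $\kappa_{j-1}+(p+q)\kappa_j+pq\kappa_{j+1}=\tau\kappa_j$. Hence $(X-\tau)K_{x,L}=e_x+O^*(\rho^{-h})$. Let $\Gamma=\frac1k\sum_{j=1}^h\kappa_jP_j(X)$, which is the symmetric matrix whose column $x$ is the average of the $k$ vectors $K_{x,L}$. By~\eqref{h},
\begin{equation}\label{green}
(X-\tau)\Gamma r=r+O^*(\eta).
\end{equation}

We next show that all branches at $x$ contribute nearly equally to $(\Gamma r)(x)$. For a line $L$, let $\Theta_L=\phi_L$ if $\eps=1$, and $\Theta_L=\sum_{y\in L}\phi_y$ if $\eps=0$. Let $L$ and $L'$ be distinct lines through $x$. By Lemma~\ref{sparse}(c), the value of $\Theta_L-\Theta_{L'}$ at depth $j$ in the branch $(x,L)$ is, up to an error $O(\Delta)$,
\begin{alignat*}{2}
s_{j-1}-s_j&=\lambda q\kappa_j&\qquad&\text{if }\eps=1,\\
(s_{j-1}-s_j)+q(s_j-s_{j+1})&=\lambda q\kappa_j\tau/p&&\text{if }\eps=0.
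\end{alignat*}
These equalities follow from~\eqref{cd} and~\eqref{zJ}. On $(x,L')$ the sign is reversed. At $x$ and on the other branches, the main terms cancel. At distance more than $2h$ from $x$, the main terms are $O^*(\rho^{m-h})=O^*(\Delta)$. So $\Theta_L-\Theta_{L'}=\lambda'(K_{x,L}-K_{x,L'})+O^*(\Delta)$ for a number $\lambda'$ with $\sqrt M\lesssim\lambda'$. Taking inner products with $r$ and averaging over $L'$ gives
\begin{equation}\label{anyBranch}
(\Gamma r)(x)=\ip{K_{x,L}}{r}+O^*(\eta)\qquad\text{for every line $L$ through $x$}.
\end{equation}

Put $\Psi=\psi+\Gamma r$, so that $(X-\tau)\Psi=R_v+O^*(\eta)$ by~\eqref{green}. Fix a point $x$, and let $y$ be a point of the branch $(x,L_x)$ that has depth at most $T+1$ and is not in $U_x$. We claim that $\Psi(y)=O^*(\eta)$.

By the definition of $U_x$, no point of $S_v$ in the branch equals $y$ or is beyond $y$. The same holds for points of $W_v$ of depth at most $h-T$, since each of them has a point of $S_v$ beyond it in the branch. Hence $\psi(y)=0$, and $r$ vanishes at the points beyond $y$ of depth less than $h-T$. For an outward line $L$ at $y$, it follows that
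\[
|\ip{K_{y,L}}r|\lesssim\rho^{2T-h}\norm r_1\lesssim\eta ,
\]
and the claim follows from~\eqref{anyBranch}.

By Lemma~\ref{peel}, the vector $(X-\tau)Y_x(\tau)-e_x$ is supported on such points $y$. Both this vector and $Y_x(\tau)$ have $1$-norm $O^*(\Delta^2)$. Therefore
\[
\Psi(x)=\ip{Y_x(\tau)}{(X-\tau)\Psi}+O^*(\Delta^2\eta)=\psi(x)+O^*(\Delta^2\eta).
\]
This says that $\Gamma r=O^*(\Delta^2\eta)$. By~\eqref{green},
\[
\norm r_\infty\lesssim\Delta^2M^{-1/2}\mu+\Delta^{13/2}M^{-1/2}\norm r_\infty ,
\]
and~\eqref{near} lets us absorb the last term.
\end{proof}

\section{Upper bound near the Alon--Boppana threshold}\label{upper}

We now show that the remainder is small, and vanishes if $c$ is an integer. The reason is that it makes some off-diagonal entry of a positive semidefinite matrix much larger than the diagonal entries.

\begin{prop}\label{small}
For every $v\in D$, we have $\norm{r_v(\tau)}_\infty\lesssim\delta\Delta^{5/2}M^{1/2}$.
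\end{prop}

\begin{proof}
We evaluate all polynomials at $\tau$. Let $\epsilon=\max_v\norm{r_v}_\infty$, and put
\[
f_v=\phi_v-\frac{c_0}\omega\one-\psi_v,\qquad y_v=(X-\tau)f_v=r_v+\xi_v .
\]
Since $\ip\one{y_v}=\omega\ip\one{f_v}$, we have
\[
\ip{f_w}{Zf_v}=-\ip{f_w}{y_v}+\frac{\ip\one{y_w}\ip\one{y_v}}{\omega n}.
\]
Lemmas~\ref{sparse} and~\ref{support} give
\[
\norm{\psi_w}_1\lesssim\Delta^{9/2},\qquad \norm{f_w}_1=O(M),\qquad \norm{\xi_v}_\infty=O(\delta\sqrt\Delta).
\]
They also give $|\ip\one{y_v}|\lesssim\Delta^2\epsilon+\delta M\lesssim\Delta^{9/2}\le n$. With $\eta=\Delta^{9/2}\epsilon+\delta\Delta^{1/2}M$, it follows that
\begin{equation}\label{gram}
\ip{f_w}{Zf_v}=-\ip{\phi_w}{r_v}+O^*(\eta).
\end{equation}

The support of $r_v$ is at distance at least $2(m-t-T-1)$ from $v$. There $\phi_v\lesssim\rho^{t+T}+\Delta\lesssim\Delta^2$, by Lemma~\ref{sparse}(c). Hence $|\ip{\phi_v}{r_v}|\lesssim\Delta^4\epsilon$, and the diagonal entries of the matrix~\eqref{gram} are $O^*(\eta)$. This matrix is positive semidefinite, so all its entries are $O^*(\eta)$. Thus $|\ip{\phi_w}{r_v}|\lesssim\eta$ for all $v,w\in D$.

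Proposition~\ref{detect} now gives
\[
\epsilon\lesssim\Delta^{13/2}M^{-1/2}\epsilon+\delta\Delta^{5/2}M^{1/2},
\]
and the first term on the right can be absorbed.
\end{proof}

On the other hand, the remainders cannot all vanish at $\tau_0$.

\begin{prop}\label{galois}
There is a vertex $v\in D$ with $r_v(\tau_0)\ne0$.
\end{prop}

\begin{proof}
Suppose not. The number $\tau_0$ is an algebraic integer, and the entries of $r_v(z)$ lie in $\mathbb Z[z]$. So $r_v(\tau')=0$ for every $v$ and every algebraic conjugate $\tau'$ of $\tau_0$. Let $\tau'$ be a conjugate in the bulk, with angle $\alpha$. Define $s_j'$ and $\lambda'$ by~\eqref{cd} for $g_0$ and $\tau'$, and put
\[
f_v=\sum_{j<m}s_j'F_j(X)\iota_v-\frac{c_0}{k\ell-\tau'}\one-\psi_v(\tau').
\]
Then $(X-\tau')f_v=r_v(\tau')=0$. We use these eigenvectors to bound the multiplicity $\mult(\tau')$ of $\tau'$ in $X$ from below.

Let $A=|\lambda'|/\sin\alpha$. By~\eqref{sine}, we have $s_j'=O(A\rho^{-j})$ and $A=\Omega(\sqrt M)$. A point outside $S_v$ is the end of at most one walk of length at most $d-3$ from $v$. So these points contribute at most $\sum_js_j'^2\nu_j=O(mA^2)$ to the squared norm of the first term of $f_v$. By Lemma~\ref{sparse}(b) and (d), the points of $S_v$ contribute $O^*(A^2\Delta^4/M)$. The other two terms of $f_v$ have squared norms $O(M)$ and $O^*(\Delta^7)$. Hence $\norm{f_v}_2^2=O(mA^2)$.

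The vector $\psi_v(\tau')$ vanishes near $v$. So $f_v$ takes constant values $a_0$ and $a_1$ on the points at distances $\eps$ and $2+\eps$ from $v$, and $a_0-a_1=s_0'-s_1'=\lambda'$. The eigenvalue equation at a point of the first kind shows that $a_1=O(|a_0|)$. Hence $|\ip{f_v}{\iota_v}|\ge|a_0|=\Omega(|\lambda'|)$. If $E$ is the spectral idempotent of $X$ for $\tau'$, then
\[
\norm{E\iota_v}_2^2\ge\frac{\ip{f_v}{\iota_v}^2}{\norm{f_v}_2^2}=\Omega\Big(\frac{\sin^2\alpha}m\Big).
\]
We sum over $v$, using $|D|\ge n$ and $\sum_v\iota_v\iota_v^T=X^\eps$, to get
\begin{equation}\label{lower}
\mult(\tau')=\Omega\Big(\frac{n\sin^2\alpha}m\Big).
\end{equation}

Next we bound $\mult(\tau_0)$ from above. Let $f=\sum_{j\le m/4}\rho^{-j}Q_j$. By Lemma~\ref{zeros}(a) and~\eqref{sine}, we have $Q_j(\tau_0)\ge\frac2\pi(j+1)\rho^j$ in this range, so $f(\tau_0)=\Omega(m^2)$. By the girth bound, $f(X)e_x$ is $O(\rho^{-i})$ at distance $2i\le m/2$ from $x$, and is zero further out. Hence $\operatorname{tr}f(X)^2=O(nm)$, and
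\[
\mult(\tau_0)=O(n/m^3).
\]

Conjugate eigenvalues of the integer matrix $X$ have equal multiplicities. So~\eqref{lower} gives $\sin^2\alpha=O(m^{-2})$ for every conjugate $\tau'$ in the bulk, including $\tau_0$ itself. The product
\[
\prod_{\tau'}\big(4pq-(\tau'-p-q)^2\big)
\]
over all conjugates of $\tau_0$ is a nonzero integer. Each factor coming from the bulk equals $4pq\sin^2\alpha=O(m^{-2})$. By Lemma~\ref{zeros}, there are at most two other factors, and they are $O(1)$. For large $m$ this is impossible.
\end{proof}

\begin{thm}\label{power}
Let $k\ge\ell\ge2$ and $k\ge3$. If $d$ is sufficiently large in terms of $k$ and $\ell$, then
\[
b(k,\ell,\theta)<M-M^{1/14},
\]
except possibly when $0<\lceil c\rceil-c<M^{-12/13}$.
\end{thm}

\begin{proof}
If $c$ is an integer, then $\delta=0$ and $\tau=\tau_0$, so Propositions~\ref{small} and~\ref{galois} contradict each other. Thus no graph satisfies~\eqref{near} for integer $c$.

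Now let $c$ be arbitrary, and suppose that $n\ge M-M^{1/14}$. By Lemma~\ref{sparse}(a), we have $\delta=O(M^{-13/14})$. If $c<c_0$, we are in the exceptional case. If $c\ge c_0$, then $\lambda_2(G)^2\le\tau\le\tau_0$. The bound $M_0$ for the parameters $(d,c_0)$ then satisfies
\[
M_0-n=O(\delta M+M^{1/14})\le M_0^{3/40},
\]
which we have just shown to be impossible.
\end{proof}

In the exceptional case, Proposition~\ref{small} only shows that the remainder is small. To finish the argument, we need to know that an integer polynomial of small degree cannot be too small at $\tau_0$.

\begin{lem}\label{baker}
Let $2\le K\le m$. Let $f\in\mathbb Z[z]$ have degree at most $K$, and suppose the absolute values of its coefficients sum to at most $e^K$. If $f(\tau_0)\ne0$, then $\log|f(\tau_0)|\ge-O(K^4\log^2m)$.
\end{lem}

\begin{proof}
The Mahler measure of $f$ is at most $e^K$. So a zero $\beta$ of multiplicity $s$ satisfies $\deg\beta\le K/s$ and $\deg\beta\cdot\hgt(\beta)\le K/s$. By Liouville's inequality, distinct zeros are at distance at least $e^{-3K^2}$. Let $\beta$ be a zero nearest to $\tau_0$, with multiplicity $s$. Factoring $f$, we get
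\[
|f(\tau_0)|\ge e^{-O(K^3)}|\tau_0-\beta|^s .
\]
We may assume that $|\tau_0-\beta|<m^{-10}$. Then $g_0(\beta)\ne0$, by Lemma~\ref{zeros}(a).

Let $w_1(z)$ and $w_2(z)$ be the roots of $w^2-(z-p-q)w+pq$. On some disc of radius $\Omega(m^{-2})$ about $\tau_0$, they are distinct, analytic, and equal to $\rho+O(1/m)$. Put $\chi(w)=(w+(1-\eps)q)(w+c_0-1)$. Solving the recurrence for $J_i$ gives
\[
(w_1-w_2)g_0(z)=w_1^{m-1}\chi(w_1)-w_2^{m-1}\chi(w_2).
\]
Let $\zeta_1=w_1/w_2$, $\zeta_2=\chi(w_1)/\chi(w_2)$, and $\Lambda=\zeta_1^{m-1}\zeta_2-1$. The function $\Lambda$ is $O(1)$ on the disc, vanishes at $\tau_0$, and does not vanish at $\beta$. By the Schwarz lemma, $|\Lambda(\beta)|=O(m^2|\tau_0-\beta|)$.

The numbers $\zeta_1(\beta)$ and $\zeta_2(\beta)$ lie in a field of degree at most $2\deg\beta$. They have bounded logarithms and heights $O(1+\hgt(\beta))$. So Theorem~\ref{matveev} applies with $A_1,A_2=O(K/s)$, and gives $\log|\tau_0-\beta|\ge-O((K/s)^4\log^2m)$. The lemma follows.
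\end{proof}

\begin{thm}\label{uniform}
Let $k\ge\ell\ge2$ and $k\ge3$. If $d$ is sufficiently large in terms of $k$ and $\ell$, then for every $c$,
\[
b(k,\ell,\theta)<M-\exp(d^{1/5}).
\]
\end{thm}

\begin{proof}
Suppose that~\eqref{near} holds with $\Delta=\exp(d^{1/5})$. Then $T=O(d^{1/5})$. By Lemma~\ref{peel}(c), each entry $f$ of $r_v(z)$ satisfies the hypotheses on degree and coefficients in Lemma~\ref{baker}, with $K=O(d^{1/5})$.

Proposition~\ref{small} and Lemma~\ref{sparse}(a) give $|f(\tau)|\lesssim\Delta^{7/2}M^{-1/2}$. Since $|\tau-\tau_0|\le\delta$, we also have $|f(\tau_0)-f(\tau)|\le\delta e^{O(K)}$. Hence $|f(\tau_0)|\le M^{-1/3}=e^{-\Omega(m)}$. As $K^4\log^2m=o(m)$, Lemma~\ref{baker} forces $f(\tau_0)=0$. This contradicts Proposition~\ref{galois}.
\end{proof}

\section{Comparison to previous bounds}\label{comparison}

Counting edges gives $k\,b(k,\ell,\theta)=\ell\,b(\ell,k,\theta)$, so~\eqref{M} can be applied from either side of the graph. We first check that we have improved the better of the two bounds.

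Choose $m$ so that $\tau$ exceeds every zero of $J_{m-1}$ but is at most the largest zero of $J_m$, and let $\beta=1-J_m(\tau)/J_{m-1}(\tau)$. If $\beta\le\ell$, then $d=2m+2$ and $c=\beta$. Otherwise $d=2m+1$ and $c=(k\beta-\omega)/(p\ell+\beta-\omega)$. Substituting in~\eqref{M}, the bound on the number of edges is
\[
kM=k\ell J_{m-1}(k\ell)+(pq)^m\cdot
\begin{cases}
k\ell/\beta&\text{if }\beta\le\ell,\\
\tau/(\beta-\omega/k)&\text{if }\beta\ge\ell.
\end{cases}
\]
For $\beta\ge\ell$, the second expression is at most the first. The quantities $m$, $\beta$, and $\omega$ are symmetric in the valencies. So when $k\ge\ell$, interchanging $k$ and $\ell$ cannot decrease the bound.

Theorem~\ref{integral} already gives a substantial gain for small parameters.

\begin{ex}
Let $k=10$, $\ell=6$, and $\theta^2=27/2$. Then $d=4$ and $c=3/2$, and~\eqref{M} gives $b(10,6,\theta)\le186$. Theorem~\ref{integral} reads
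\[
(186-n)\left(\frac{540}n-2\right)\ge45,
\]
and so $b(10,6,\theta)\le155$.
\end{ex}

Corollary~\ref{factor}(b) converts a nonexistence theorem into a saving by a constant factor whenever $(c+1)\theta^2<k\ell$.

\begin{ex}
Let $\ell\ge3$, let $d\ge10$ be even, and let $c=1$, so that $\theta^2=p+q+2\rho\cos(2\pi/d)$. If $n=M$, then~\eqref{variance} shows that each line is joined to each point by exactly one walk of length at most $d-1$. So $G$ is the incidence graph of a generalized $d$-gon, which is impossible by Feit and Higman~\cite{feitHigman}. Therefore
\[
b(k,\ell,\theta)\le\frac{k\ell}{2(k\ell-\theta^2)}\,M .
\]
For large valencies, this is about half of Lato's bound.
\end{ex}

Our results also apply to regular graphs and to hypergraphs.

\begin{ex}
For odd $d$, the number $M$ is the expression that bounds the order of a regular uniform hypergraph in~\cite{ckmno}. When also $\ell=2$, it is the bound of~\cite{cknv} on the largest order $v(k,\mu)$ of a $k$-regular graph with second eigenvalue at most $\mu$. Subdividing the edges of a $k$-regular graph with adjacency matrix $A$ gives $X=A+kI$, so $v(k,\mu)\le b(k,2,\sqrt{k+\mu})$. Theorems~\ref{power} and~\ref{uniform} therefore improve these bounds too, and the case $k=\ell$ improves the bound of~\cite{ckn}. When $\mu$ is fixed and $k$ is large, the bounds of Gupta~\cite{gupta} remain stronger than ours.
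\end{ex}

Two questions remain. The first is whether Theorem~\ref{power} holds in the exceptional intervals. There our argument loses only in Lemma~\ref{baker}. The second is whether $b(k,\ell,\theta)/M$ tends to zero for fixed valencies. Our methods do not reach this.

\begin{thebibliography}{99}

\bibitem{bannaiIto} E. Bannai and T. Ito. On finite Moore graphs. \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 20 (1973), 191--208.

\bibitem{bms} Y. Bugeaud, M. Mignotte, and S. Siksek. Classical and modular approaches to exponential Diophantine equations I. Fibonacci and Lucas perfect powers. \textit{Ann. of Math.} 163 (2006), 969--1018.

\bibitem{cgnx} S. M. Cioab\u{a}, V. Gupta, H. Nozaki, and Z. Xiang. The non-existence of some Moore polygons and spectral Moore bounds. arXiv:2512.09680 (2025).

\bibitem{ckmno} S. M. Cioab\u{a}, J. H. Koolen, M. Mimura, H. Nozaki, and T. Okuda. On the spectrum and linear programming bound for hypergraphs. \textit{European J. Combin.} 104 (2022), 103535.

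\bibitem{ckn} S. M. Cioab\u{a}, J. H. Koolen, and H. Nozaki. A spectral version of the Moore problem for bipartite regular graphs. \textit{Algebr. Comb.} 2 (2019), 1219--1238.

\bibitem{cknv} S. M. Cioab\u{a}, J. H. Koolen, H. Nozaki, and J. R. Vermette. Maximizing the order of a regular graph of given valency and second eigenvalue. \textit{SIAM J. Discrete Math.} 30 (2016), 1509--1525.

\bibitem{damerell} R. M. Damerell. On Moore graphs. \textit{Proc. Cambridge Philos. Soc.} 74 (1973), 227--236.

\bibitem{dg} R. M. Damerell and M. A. Georgiacodis. On the maximum diameter of a class of distance-regular graphs. \textit{Bull. London Math. Soc.} 13 (1981), 316--322.

\bibitem{feitHigman} W. Feit and G. Higman. The nonexistence of certain generalized polygons. \textit{J. Algebra} 1 (1964), 114--131.

\bibitem{fengLi} K. Feng and W.-C. W. Li. Spectra of hypergraphs and applications. \textit{J. Number Theory} 60 (1996), 1--22.

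\bibitem{fj} S. Filipovski and R. Jajcay. On a problem of Bermond and Bollob\'as. arXiv:1803.07501 (2018).

\bibitem{fuglister} F. J. Fuglister. On generalized Moore geometries I, II. \textit{Discrete Math.} 67 (1987), 249--269.

\bibitem{garbe} F. Garbe. An improved Moore bound for girths seven and eleven. arXiv:2611.26037 (2026).

\bibitem{gupta} V. Gupta. A spectral Moore problem and the Yang--Koolen conjecture. arXiv:2611.00591 (2026).

\bibitem{johnson} S. M. Johnson. A new upper bound for error-correcting codes. \textit{IRE Trans. Inform. Theory} 8 (1962), 203--207.

\bibitem{lato} S. Lato. A spectral Moore bound for bipartite semiregular graphs. \textit{SIAM J. Discrete Math.} 37 (2023); arXiv:2106.10367.

\bibitem{matveev} E. M. Matveev. An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers II. \textit{Izv. Math.} 64 (2000), 1217--1269.

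\bibitem{nozaki} H. Nozaki. Linear programming bounds for regular graphs. \textit{Graphs Combin.} 31 (2015), 1973--1984.

\end{thebibliography}

\end{document}
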